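\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{\bf A Short Proof of the Existence of Nonclassical Solutions of Fully Nonlinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} We prove the Nadirashvili--Vl\u adu\c t theorem on a nonclassical solution in dimension 12, with a smooth operator, without computing any eigenvalues.

\section{Introduction}

This note concerns non-smooth solutions of equations
$$F(D^2u)=0,\leqno(1)$$
where $u$ is defined on a domain $\Omega\subset\R^n$ and $F$ is a function on the space $Q$ of symmetric $n\times n$ matrices. A smooth $F$ is uniformly elliptic, with {\it ellipticity constant} $\Lambda$, if its gradient $\nabla F=(F_{u_{ij}})$ satisfies
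$$\Lambda^{-1}I\le\nabla F(M)\le\Lambda I\qquad\hbox{for all }M\in Q.\leqno(2)$$
Solutions of class $C^2$ are called {\it classical}. A continuous function $u$ is a {\it viscosity} solution of (1) if, for every $C^2$ function $\psi$, one has $F(D^2\psi)\le0$ at the local minima of $u-\psi$ and $F(D^2\psi)\ge0$ at its local maxima.

For a smooth bounded domain $\Omega$ and continuous data $\varphi$, the Dirichlet problem
$$F(D^2u)=0\ \hbox{ in }\Omega,\qquad u=\varphi\ \hbox{ on }\partial\Omega\leqno(3)$$
has exactly one viscosity solution [CIL]. This solution is classical when $n=2$ [N], and when $F$ is convex (Evans and Krylov, see [CC]). Nadirashvili and Vl\u adu\c t [NV1] showed that in general it is not. Our purpose is to give a short proof of their result. As usual, $\HH$ denotes the quaternions.

\medskip
{\bf Theorem.} {\it For $x=(\omega_1,\omega_2,\omega_3)\in\HH^3=\R^{12}$ put
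$$w(x)=\frac{\re(\omega_1\omega_2\omega_3)}{|x|},\qquad w(0)=0.$$
There is a uniformly elliptic $F\in C^\infty(Q)$ such that $w$ is a viscosity solution of $(1)$ in $\R^{12}$. One can take $\Lambda=10$.}
\medskip

The bound given in [NV1] is $\Lambda<10^8$. As in that paper, one obtains

\medskip
{\bf Corollary.} {\it For this $F$, problem $(3)$ in the unit ball of $\R^{12}$ with $\varphi=w$ has no classical solution.}
\medskip

The proof in [NV1] has two parts. The algebraic part finds the characteristic polynomial of the $12\times12$ Hessian of $P=\re(\omega_1\omega_2\omega_3)$ and compares its roots case by case. The analytic part builds a smooth $F$ from a system of cones and a specially tilted tubular neighborhood. A second approach [NV2] gives in addition a rotation invariant Lipschitz operator; it rests on computer calculations of the characteristic polynomial of $D^2w$ and of a resultant. The octonionic version [NV3] also starts from a characteristic polynomial. The monograph [NTV2] gives an account of the subject.

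We replace both parts. The algebra reduces to the inequality between the arithmetic and geometric means and one explicit test vector, which works because every unit imaginary quaternion has square $-1$ (Section 3). The smooth operator is obtained from a Lipschitz one by a single averaging formula (Section 2).

Several ideas are borrowed. From [NV1] we take the general plan, the use of a direction orthogonal to both of the points being compared, the estimate of $P$ along a great circle, and the argument at the origin. The symmetries of $P$ and the trace of $D^2w$ are used in [NV2]. Formula (7) for the Lipschitz operator is taken from Chu [C1], [C3]. The closest work in method is [C2], [C3], where test directions replace eigenvalue computations for the functions $\tr(x^3)/|x|$ on the traceless part of a simple Euclidean Jordan algebra. Those papers treat other cubics, and their operators are only Lipschitz. Our averaging over maps close to the identity is in the spirit of de Rham's regularization [R].

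Nonclassical solutions are now known in all dimensions $n\ge5$ [NTV1]. For $n=3,4$ their existence is an open question, see [C3].

\section{The Hessian Condition}

\subsection{}
Let $S$ be the unit sphere of $\R^n$. We give $Q$ the inner product $\tr(MN)$ and the corresponding norm $|M|$, and write $\lambda_1(M)$ for the largest eigenvalue of $M$.

Let $w$ be homogeneous of order 2 and smooth in $\R^n\setminus\{0\}$. The map $H=D^2w:\R^n\setminus\{0\}\to Q$ is homogeneous of order 0. We say that $w$ has {\it property} (H) with constant $\gamma>0$ if
$$\lambda_1\bigl(H(x)-H(y)\bigr)\ge\gamma|x-y|\qquad\hbox{for all }x,y\in S.\leqno{\rm(H)}$$

{\bf Main Lemma.} {\it Suppose that $w$ has property {\rm (H)}, and let $L$ be such that $|\Delta w(x)-\Delta w(y)|\le L|x-y|$ on $S$. Then for every $\eta\in(0,1)$ there is $F\in C^\infty(Q)$ with
$$(1-\eta)I\le\nabla F\le(1+L/\gamma+\eta)I$$
such that $w$ is a viscosity solution of $(1)$ in $\R^n$.}

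\subsection{}
We begin with the passage from Lipschitz to smooth operators. A mollification of an operator that vanishes on $H(S)$ is only uniformly small there. A further average along $H(S)$ makes the error small in $C^1$, so that it can be subtracted.

\medskip
{\bf Lemma.} {\it Let $H:\R^n\setminus\{0\}\to Q$ be a smooth map whose restriction to $S$ is an embedding. Let $F_0$ be a Lipschitz function on $Q$ such that $F_0\circ H=0$ and
$$\tr N\le F_0(M+N)-F_0(M)\le A\tr N\qquad\hbox{for }M,N\in Q,\ N\ge0.\leqno(4)$$
Then for every $\eta>0$ there is $F\in C^\infty(Q)$ which vanishes on $H(S)$ and satisfies $(1-\eta)I\le\nabla F\le(A+\eta)I$.}

\medskip
{\it Proof.} By the tubular neighborhood theorem there are an open set $U\supset H(S)$ in $Q$ and a smooth map $\pi:U\to S$ with $\pi(H(x))=x$ for $x\in S$. Fix $\chi\in C_c^\infty(U)$ equal to 1 on $H(S)$. Products with $\chi$ are extended by zero outside $U$. For $h\in\R^n$, $|h|<1$, define $T_h:Q\to Q$ by
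$$T_h(M)=M+\chi(M)\bigl[H(\pi(M)+h)-H(\pi(M))\bigr].$$
The difference $T_h(M)-M$ is smooth in $(M,h)$. It vanishes for $h=0$ and for $M$ outside a fixed compact set. Hence, for $|h|\le1/2$, $x\in S$ and $M\in Q$,
$$T_h(H(x))=H(x+h),\qquad\|DT_h(M)-{\rm Id}\|\le C|h|.\leqno(5)$$
Here and below, $C$ denotes constants depending only on $n,A,H,\pi,\chi$.

Let $0<\delta<1/2$ and $\varepsilon>0$. Take a smooth function $\kappa\ge0$ on $\R^n$ with integral 1, supported in $|h|\le\delta$. Let $G$ be a mollification of $F_0$ with $|G-F_0|\le\varepsilon$ on $Q$. Then $|G\circ H|\le\varepsilon$. Moreover $G$ inherits (4), and taking $N$ of rank one gives $I\le\nabla G\le AI$. Put
$$g(x)=\int G(H(x+h))\,\kappa(h)\,dh\qquad(|x|>1/2),$$
$$F(M)=\int G(T_h(M))\,\kappa(h)\,dh-\chi(M)\,g(\pi(M)).\leqno(6)$$
The function $F$ is smooth, and by (5) we have $F(H(x))=g(x)-g(x)=0$ for $x\in S$.

Writing $g(x)=\int G(H(z))\kappa(z-x)\,dz$, we see that $|g|\le\varepsilon$ and $|\nabla g|\le\varepsilon\int|\nabla\kappa|$. Differentiating (6) and using (5), we obtain
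$$\Bigl|\nabla F(M)-\int(\nabla G)(T_h(M))\,\kappa(h)\,dh\Bigr|\le C\delta+C\varepsilon\Bigl(1+\int|\nabla\kappa|\Bigr).$$
The integral on the left is a matrix between $I$ and $AI$. Choose first $\delta$ and $\kappa$, and then $\varepsilon$, so that the right side is at most $\eta$. This proves the lemma.

\medskip
{\bf Proof of Main Lemma.} Let $K=L/\gamma$ and
$$F_0(M)=\min_{y\in S}\bigl\{\tr(M-H(y))+K\lambda_1(M-H(y))\bigr\}.\leqno(7)$$
This function is Lipschitz. It satisfies (4) with $A=1+K$, because adding a matrix $N\ge0$ increases $\lambda_1$ by an amount between 0 and $\tr N$. If $M=H(x)$ with $x\in S$, the expression in braces is at least $(-L+K\gamma)|x-y|=0$, and it vanishes for $y=x$. By homogeneity, $F_0\circ H=0$ on $\R^n\setminus\{0\}$.

Property (H) gives $|H(x)-H(y)|\ge\gamma|x-y|$ on $S$. Thus $H|_S$ is an injective immersion of a compact manifold, hence an embedding. The Lemma provides a smooth $F$ with the required bounds such that $F(D^2w)=0$ outside the origin. Since $F$ is increasing, the viscosity inequalities hold there.

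Now let $w-\psi$ have a local minimum at $0$, and put $N=D^2\psi(0)$. Since $w=O(|x|^2)$, we have $\nabla\psi(0)=0$. Letting $t\to0$ in $t^{-2}(\psi(tx)-\psi(0))\le w(x)$ gives
$$v(x):=w(x)-\tfrac12\langle Nx,x\rangle\ge0.$$
Let $m\ge0$ be the minimum of $v$ on $S$, attained at $x_0$. By homogeneity, $v-m|x|^2$ is nonnegative on $\R^n$, and it vanishes at $x_0$. Therefore $H(x_0)\ge N+2mI\ge N$, and $F(N)\le F(H(x_0))=0$. A local maximum is handled by reversing the inequalities. The Main Lemma is proved.

\section{Cubic form $P$}

From now on $n=12$ and $P(x)=\re(x_1x_2x_3)$ for $x=(x_1,x_2,x_3)\in\HH^3$. Subscripts $d$ and $e$ denote directional derivatives. The inequality between the arithmetic and geometric means gives
$$|P(x)|\le|x_1||x_2||x_3|\le\frac1{3\sqrt3}<\frac15\qquad\hbox{for }x\in S.\leqno(8)$$
We shall bound the difference quotients of $P$ from above, and then find second derivatives of $P$ which exceed that bound.

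\medskip
{\bf Proposition 1.} {\it Let $x\ne y$ be points of $S$ and let $d=(x-y)/|x-y|$. Then}
$$P(x)-P(y)\le\frac{1-P(d)}2\,|x-y|.$$

{\it Proof.} Since $x+y\perp d$, there are a unit vector $u\perp d$ and an angle $\theta_0$ such that
$$x=u\cos\theta_0+d\sin\theta_0,\qquad y=u\cos\theta_0-d\sin\theta_0,\qquad|x-y|=2\sin\theta_0.$$
Put $p=P(d)$ and $k=P_d(u)$. As $P$ is a cubic form, for every $\theta$
$$P(u\cos\theta+d\sin\theta)-P(u\cos\theta-d\sin\theta)=2\sin\theta\,(k\cos^2\theta+p\sin^2\theta).\leqno(9)$$
By (8) the left side is at most $2/(3\sqrt3)$. Taking $\sin\theta=1/\sqrt3$, we get $2k+p\le1$, that is, $k\le(1-p)/2$. Also $p\le(1-p)/2$, because $p<1/3$. It remains to put $\theta=\theta_0$ in (9).

\medskip
{\bf Proposition 2.} {\it For every $d\in S$ there is a three-dimensional subspace $E\subset\R^{12}$ such that all unit vectors $e\in E$ satisfy}
$$P_{ee}(d)\ge\frac{1-P(d)}2+\frac1{10}.$$

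{\it Proof.} The statement is invariant under orthogonal maps preserving $P$. Among these are the cyclic permutations of $x_1,x_2,x_3$ and the maps
$$(x_1,x_2,x_3)\mapsto(x_1\bar\alpha,\ \alpha x_2\bar\beta,\ \beta x_3),\qquad\alpha,\beta\in\HH,\quad|\alpha|=|\beta|=1.$$
Permute so that $|d_3|$ is the smallest of the $|d_i|$. Then choose $\alpha,\beta$ with $d_1=|d_1|\alpha$ and $\alpha d_2=|d_2|\beta$. We may thus assume that $d=(a,b,c)$, where $a$ and $b$ are real and
$$\rho^2:=a^2+b^2\in[2/3,1],\qquad\rho>0.$$
In particular $p:=P(d)=ab\re c$.

Let $E$ be the image of the space of imaginary quaternions under the linear isometry
$$q\mapsto e=\frac1{\sqrt2\,\rho}\,(bq,\ aq,\ -\rho q).$$
If $|e|=1$, then $q^2=-1$, and therefore
$$P_{ee}(d)=2\re(a\,e_2e_3+e_1b\,e_3+e_1e_2\,c)=\frac{a^2\rho+b^2\rho-ab\re c}{\rho^2}=\rho-\frac p{\rho^2}.$$
Since $\rho>4/5$, $|p|<1/5$ and $0<\rho^{-2}-1/2\le1$, we conclude that
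$$P_{ee}(d)-\frac{1-p}2=\rho-\frac12-p\Bigl(\frac1{\rho^2}-\frac12\Bigr)\ge\frac45-\frac12-\frac15=\frac1{10}.$$

\section{Function $w$ and its Hessian}

It remains to apply the Main Lemma to $w=P/|x|$.

\medskip
{\bf Proposition 3.} {\it The function $w$ has property {\rm (H)} with $\gamma=1/10$.}

\medskip
{\it Proof.} Let $x\ne y$ be points of $S$ and let $d=(x-y)/|x-y|$. The space $E$ of Proposition 2 has dimension three, so it contains a unit vector $e$ orthogonal to both $x$ and $y$. From $w(x+te)=(1+t^2)^{-1/2}P(x+te)$ we get
$$w_{ee}(x)=P_{ee}(x)-P(x),$$
and the same holds at $y$. The function $P_{ee}$ is linear, so Propositions 1 and 2 give
$$w_{ee}(x)-w_{ee}(y)=|x-y|\,P_{ee}(d)-\bigl(P(x)-P(y)\bigr)\ge\frac{|x-y|}{10}.$$
The left side is at most $\lambda_1(H(x)-H(y))$, which proves the proposition.

\medskip
{\bf Proof of Theorem.} The existence of $F$ follows from Proposition 3 and the Main Lemma. To find the ellipticity constant, note that $P$ is harmonic, being of degree one in each real coordinate. Hence on $S$
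$$\Delta w=2\nabla P\cdot\nabla|x|^{-1}+P\,\Delta|x|^{-1}=-6P-9P=-15P.$$
By Proposition 1 and (8), $|P(x)-P(y)|\le\frac35|x-y|$ on $S$, so we may take $L=9$. With $\eta=0.05$ the Main Lemma gives $0.95\,I\le\nabla F\le91.05\,I$. The operator $F/9.5$ then satisfies (2) with $\Lambda=10$.

\medskip
{\bf Proof of Corollary.} Let $u$ be a classical solution, continuous in the closed ball. If $w>u$ somewhere, then for small $t>0$ the function $w-u+t|x|^2$ has an interior maximum. At that point $F(D^2u-2tI)\ge0=F(D^2u)$, contrary to (2). In the same way $w<u$ is impossible, so $u=w$. But a $C^2$ function homogeneous of order 2 is a quadratic form, whereas $w$ is odd and not identically zero. This contradiction proves the Corollary.

\bigskip
\centerline{REFERENCES}

\medskip\noindent
[C1] B.Z. Chu; {\it On singular sets of fully nonlinear uniformly elliptic equations}, arXiv:2608.18217.

\medskip\noindent
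[C2] B.Z. Chu; {\it Nirenberg's theorem and singular solutions from traceless symmetric matrices}, arXiv:2609.25416.

\medskip\noindent
[C3] B.Z. Chu; {\it Singular solutions from simple Euclidean Jordan algebras}, arXiv:2611.04378.

\medskip\noindent
[CC] L. Caffarelli, X. Cabr\'e; {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, R.I., 1995.

\medskip\noindent
[CIL] M.G. Crandall, H. Ishii, P.-L. Lions; {\it User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\medskip\noindent
[N] L. Nirenberg; {\it On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. 6 (1953), 103--156.

\medskip\noindent
[NTV1] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t; {\it A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012), 1589--1597.

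\medskip\noindent
[NTV2] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t; {\it Nonlinear Elliptic Equations and Nonassociative Algebras}, Math. Surveys Monogr. 200, Amer. Math. Soc., Providence, R.I., 2014.

\medskip\noindent
[NV1] N. Nadirashvili, S. Vl\u adu\c t; {\it Nonclassical solutions of fully nonlinear elliptic equations}, Geom. Funct. Anal. 17 (2007), 1283--1296; arXiv:0912.3119.

\medskip\noindent
[NV2] N. Nadirashvili, S. Vl\u adu\c t; {\it Singular solutions of Hessian fully nonlinear elliptic equations}, arXiv:0805.2694.

\medskip\noindent
[NV3] N. Nadirashvili, S. Vl\u adu\c t; {\it Nonclassical solutions of fully nonlinear elliptic equations II. Hessian equations and octonions}, arXiv:0912.3126.

\medskip\noindent
[R] G. de Rham; {\it Vari\'et\'es diff\'erentiables}, Hermann, Paris, 1955.

\end{document}
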